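\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{oss}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\ep}{\epsilon}
\newcommand{\br}{\bm{\rho}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Div}{div}

\title[Convergence to Sorted States]{Convergence to Sorted States for Mutually Attracting Species with a Common Pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Species which share one pressure and attract each other with different strengths are expected to sort into concentric layers. In the degenerate cross-diffusion model of Burger, Di Francesco, Fagioli and Stevens, such layers were known as steady states and energy minimizers. We prove that the dynamics produces them in dimension $d\ge2$, without any symmetry or separation of the initial data.

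For any number of species coupled by a superharmonic confining kernel, which includes planar Keller--Segel chemotaxis, every entropy solution and every vanishing viscosity limit converges, up to translations, to a unique state made of pure shells ordered by attraction strength. For two species with general smooth kernels in the engulfment regime, the same holds for compactly supported data and small diffusion. We also prove the conjectured instability of the steady state with reversed order, and show that the first result fails in one dimension.
\end{abstract}

\maketitle

\section{Introduction}

When embryonic cells of different types are mixed, they rearrange into concentric layers with the most cohesive type in the centre. Steinberg \cite{St} explained this by differences in mutual attraction, see also the experiments in \cite{ST}. A basic continuum model for $N$ species with densities $\br=(\rho_1,\dots,\rho_N)$ on $\R^d$ is
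\begin{equation}\label{eq:main}
\partial_t\rho_i=\Div\big(\rho_i\nabla(p-V_i)\big),\qquad
p=\ep\rho,\quad \rho=\sum_j\rho_j,\quad V_i=\sum_jK_{ij}*\rho_j .
\end{equation}
Here $\ep>0$ measures the local repulsion and $K_{ij}=K_{ji}$ are attractive kernels. Formally, \eqref{eq:main} is the Wasserstein gradient flow of
\[
\mF[\br]=\frac\ep2\int\rho^2\,dx-\frac12\sum_{i,j}\int\rho_i\,K_{ij}*\rho_j\,dx .
\]

The case $N=2$ was studied by Burger, Di Francesco, Fagioli and Stevens \cite{BDFS}, mainly for $d=1$. For $K_{ii}=\sigma_iK_{12}$ they showed that minimizers are segregated if $\sigma_1+\sigma_2>2$. Following \cite{CDNP}, they found a core of species $1$ inside a shell of species $2$ if also $\sigma_2<1$. For small $\ep$ they constructed steady states with either species in the centre. They left the dynamics open, and conjectured that the state with the wrong order is unstable. Further steady states and simulations can be found in \cite{CHS,CMSTT}. A sharp interface limit is studied in \cite{JM}, and the large time behaviour with linear diffusion on a torus in \cite{CS}.

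For one species the picture is much more complete. Carrillo, Hittmeir, Volzone and Yao \cite{CHVY} proved that steady states are radially decreasing, and deduced convergence to equilibrium for the Newtonian kernel in the plane. Delgadino, Yan and Yao \cite{DYY} proved uniqueness of steady states for general attractive kernels.

Two things go wrong for $N\ge2$. The diffusion matrix has rank one, so the usual estimates give no compactness for the individual densities. Moreover, steady states are far from unique: concentric shells can be stacked in any order, and energy dissipation alone cannot select among them. The first difficulty has dominated the work on the Cauchy problem. After \cite{KM,MP}, weak solutions for two species and general data were obtained as vanishing viscosity limits by Skrzeczkowski \cite{Sk} on the line, and by Makida and Murakawa \cite{MM} on tori of any dimension. For $d=1$ and external potentials, it was shown in \cite{CJSY,EP,Pa} that weak solutions are not unique, because viscosity destroys any interface at which the drifts push the species into each other. To our knowledge, convergence of solutions of \eqref{eq:main} to a sorted state has not been proved before in any dimension.

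We prove such convergence for $d\ge2$. Our results hold for all entropy solutions and all vanishing viscosity limits, so they do not depend on a uniqueness theory.
\begin{itemize}
\item Let $K_{ij}=\chi_i\chi_jK$ with $\chi_1>\dots>\chi_N>0$, where $K$ is superharmonic and tends to $-\infty$ at infinity. For every $N$, every $\ep$ and all bounded data with finite second moment, solutions converge up to translations to a unique state of $N$ pure concentric shells, in the order $1,\dots,N$ (Theorem \ref{teo:chemo}). Symmetric kernels have this product form whenever the species communicate through a single chemical. The main example is $K=-\frac1{2\pi}\log|x|$ in $\R^2$.
\item Let $N=2$ and take three unrelated smooth kernels, for instance Gaussians, which satisfy the conditions $\sigma_2<1$, $\sigma_1+\sigma_2>2$ to second order at the origin. For small $\ep$, solutions with compactly supported data converge to the core--shell state with the same centre of mass (Theorem \ref{teo:small}).
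\item The reversed steady state of \cite{BDFS} is unstable, also for $d=1$ (Proposition \ref{prop:unstable}).
\end{itemize}
The first result is false for $d=1$, and it is false without the entropy condition (Remark \ref{rem:sharp}). General kernels with $\ep$ of order one are not covered.

The proofs rest on the observation that, when the dissipation vanishes, the local entropy inequality becomes a lower bound for $\Delta p$. This gives the missing compactness, and it fixes the orientation of every interface in the limit. A topological argument, which needs $d\ge2$, then turns this local information into a global ordering of the species. Once they are ordered, the methods of \cite{CHVY,DYY} can be extended to the system.

Throughout the paper we assume:
\begin{itemize}
\item[(A1)] $K_{ij}=K_{ji}$ is radial, nonincreasing in $|x|$, and $C^1$ away from the origin;
\item[(A2)] $|\nabla K_{ij}(x)|\le C(1+|x|^{1-d})$;
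\item[(A3)] $\Delta K_{ij}$ is the sum of a finite measure and a bounded function.
\end{itemize}
Primes on kernels denote radial derivatives. Initial data $\br^0$ are nonnegative and bounded, with masses $m_i>0$ and finite second moment. We write $m=\sum_im_i$, $P=\ep\rho^2/2$, and $\theta_i=\rho_i/\rho$ where $\rho>0$.

Section \ref{sec:sol} defines solutions and collects a priori bounds. Section \ref{sec:lim} describes their limit points. Section \ref{sec:sym} contains a symmetry criterion and the uniqueness of sorted states. The two convergence theorems are proved in Sections \ref{sec:chemo} and \ref{sec:small}.

\section{Entropy solutions and vanishing viscosity}\label{sec:sol}

For $\br\in L^1\cap L^\infty$ the potentials $V_i$ are defined at least up to constants. They are $C^1$, and, with $C$ depending on $m$,
\begin{equation}\label{eq:V}
\|\nabla V_i\|_\infty\le C\big(1+\|\rho\|_\infty^{1-1/d}\big),\qquad \|\Delta V_i\|_\infty\le C(1+\|\rho\|_\infty).
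\end{equation}
Given a viscosity $\nu\in[0,1]$, set
\[
J_i=\rho_i\nabla(V_i-p)-\nu\nabla\rho_i,\qquad D=\sum_i\int\frac{|J_i|^2}{\rho_i}\,dx,\qquad \eta=\sum_i\rho_i\log\rho_i .
\]

\begin{defin}\label{def:entropy}
Let $\br\ge0$ be weakly continuous from $[0,\infty)$ to $L^1$, with masses $m_i$ and $\br(0)=\br^0$. Suppose that $\|\rho(t)\|_\infty$ and the second moment are locally bounded in time, and that $\nabla\rho,\ \nu\nabla\sqrt{\rho_i}\in L^2_{loc}([0,\infty)\times\R^d)$. We call $\br$ an \emph{entropy solution with viscosity $\nu$} if, in the sense of distributions,
\begin{gather}
\partial_t\rho_i+\Div J_i=0,\label{eq:cont}\\
\partial_t\eta+\Div\sum_iJ_i\log\rho_i\le\Delta(P+\nu\rho)-\ep|\nabla\rho|^2-\sum_i\rho_i\Delta V_i,\label{eq:ent}
\end{gather}
and if for all $t\ge0$
\begin{equation}\label{eq:en}
\mF[\br(t)]+\nu\int\eta(t)\,dx+\int_0^tD\le\mF[\br^0]+\nu\int\eta(0)\,dx .
\end{equation}
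\end{defin}

For smooth, positive, decaying solutions of \eqref{eq:cont}, equality holds in \eqref{eq:en}, and the two sides of \eqref{eq:ent} differ by $\nu\sum_i|\nabla\rho_i|^2/\rho_i$.

\begin{defin}\label{def:sol}
A \emph{solution} of \eqref{eq:main} is either an entropy solution with $\nu=0$, or a limit, weakly in $L^1$ for every $t$, of entropy solutions with viscosities $\nu_n\to0$ and the same initial datum.
\end{defin}

Identifying the individual fluxes in a vanishing viscosity limit is the subject of \cite{Sk,MM}. We neither prove nor use this. We only need the sum of the equations \eqref{eq:cont},
\begin{equation}\label{eq:p}
\partial_tp=\Div\big((\nu+p)\nabla p-pv\big),\qquad v=\sum_i\theta_i\nabla V_i .
\end{equation}

\begin{lem}\label{lem:DG}
There is $\delta_0=\delta_0(d)>0$ with the following property. Let $p\ge0$ solve \eqref{eq:p} with $\nabla p\in L^2_{loc}$ and $|v|\le\Lambda$. Let $h>0$, $h\ge\nu$, and let $B$ be a ball of radius $h/\Lambda$. Suppose that $p(0)\le h/4$ in $B$ and that, for $0<t<T$,
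\[
p(t)\le h\ \text{ in }B,\qquad \int_Bp(t)\,dx\le\delta_0h^{d+1}\Lambda^{-d}.
\]
Then $p\le h/2$ for $0<t<T$ in the concentric ball of half the radius.
\end{lem}

\begin{proof}
In the variables $p/h$, $\Lambda x/h$, $\Lambda^2t/h$ we have $h=\Lambda=1$ and viscosity at most $1$. For $k\in[\frac14,\frac12]$ the equation is uniformly parabolic on $\{p>k\}$, and $(p-k)_+$ can be extended by zero to negative times. The set $\{p>\frac14\}$ has measure at most $4\delta_0$ in each cylinder over $B$ of unit height. The claim is therefore De Giorgi's first lemma \cite[Ch.~II, \S7]{LSU}.
\end{proof}

Taking for $h$ the supremum of $p$ over $(0,T)\times\R^d$, we obtain
\begin{equation}\label{eq:sup}
\sup p\le\max\Big\{\nu,\ 4\ep\|\rho^0\|_\infty,\ (\ep m\Lambda^d/\delta_0)^{1/(d+1)}\Big\}.
\end{equation}

\begin{prop}\label{prop:bounds}
Entropy solutions satisfy, with $C$ independent of $\nu$, $t$ and $x$,
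\begin{equation}\label{eq:bounds}
\begin{gathered}
\|\rho(t)\|_\infty+\int_t^{t+1}\!\!\int_{B_1(x)}|\nabla\rho|^2\le C,\\
\int|y|^2\rho(t,y)\,dy\le C(1+t)^2,\qquad \int_0^tD\le C+C\nu(1+t)^2 .
\end{gathered}
\end{equation}
Every initial datum admits a solution. Every solution is bounded and weakly continuous in $L^1$, satisfies $\mF[\br(t)]\le\mF[\br^0]$, and solves \eqref{eq:p} with $\nu=0$.
\end{prop}

\begin{proof}
By \eqref{eq:V} we may take $\Lambda=C(1+(\sup p)^{1-1/d})$ in \eqref{eq:sup}, which bounds $\rho$. Then $\eta$ is bounded and $\mF$ is bounded below. Testing \eqref{eq:p} with $|y|^2$ bounds the second moment. Hence $\int\eta(t)\ge-C(1+t)^2$, and \eqref{eq:en} bounds the dissipation. For the gradient bound, test \eqref{eq:ent} with the square of a cutoff function. Here
\[
\sum_iJ_i\log\rho_i=\sum_i\rho_i\log\rho_i\,\nabla V_i-\eta\nabla p-\nu\nabla(\eta-\rho).
\]
The second term is absorbed by Young's inequality and the third is integrated by parts.

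To construct an entropy solution for $\nu>0$, take first smooth, positive, rapidly decaying data, and cut off and mollify the kernels. This preserves \eqref{eq:V} uniformly. The diffusion matrix has eigenvalues $\nu$ and $\nu+p$, so a local classical solution exists by the theory of normally parabolic systems \cite{Am}. Each $\rho_i$ solves a linear Fokker--Planck equation, and so stays positive and rapidly decaying. By \eqref{eq:sup}, $p$ is bounded. Scalar parabolic theory \cite{LSU} applied to \eqref{eq:p} bounds $p$ in a H\"older norm, and then $\nabla p$ locally in every $L^q$, $q<\infty$. Hence the $\rho_i$ are H\"older continuous. Schauder estimates, applied alternately to \eqref{eq:p} and \eqref{eq:cont}, show that the solution is global. Now remove the regularization. The term $\nu\sum_i|\nabla\rho_i|^2/\rho_i$ in the entropy identity and the Aubin--Lions lemma give strong convergence of each $\rho_i$. Thus \eqref{eq:cont}--\eqref{eq:en} pass to the limit, using weak lower semicontinuity.

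Finally let $\nu\to0$. By \eqref{eq:bounds} and the Arzel\`a--Ascoli theorem, a subsequence converges weakly in $L^1$ for every $t$ to a weakly continuous curve. Along any such sequence $\rho$ converges in $L^2_{loc}$ by the Aubin--Lions lemma, and $\nabla V_i$ converges pointwise because $\nabla K_{ij}\in L^1+L^\infty$. As $pv=\ep\sum_i\rho_i\nabla V_i$, equation \eqref{eq:p} passes to the limit. The energy bound follows by lower semicontinuity.
\end{proof}

\section{Steady states vs large time limits}\label{sec:lim}

\begin{defin}
A \emph{steady state} is a nonnegative $\br\in L^1\cap L^\infty$ with positive masses such that $p$ is Lipschitz and $\rho_i\nabla(p-V_i)=0$ a.e.\ for all $i$. It is \emph{segregated} if $\rho_i\rho_j=0$ a.e.\ for $i\ne j$. It is \emph{admissible} if
\begin{equation}\label{eq:adm}
\Delta p\ge\sum_i\theta_i\Delta V_i\quad\text{in the sense of distributions on }\Omega=\{p>0\}.
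\end{equation}
It is \emph{sorted}, with centre $z$, if there are radii $0=R_0<R_1<\dots<R_N<\infty$ such that $\rho$ is a nonincreasing function of $|x-z|$, $\Omega=B_{R_N}(z)$, and $\rho_i=\rho\,\one_{\{R_{i-1}<|x-z|<R_i\}}$.
\end{defin}

For a steady state and $\nu=0$, conditions \eqref{eq:ent} and \eqref{eq:adm} are equivalent. To see this, test the former with $\zeta/\rho$, where $\zeta\in C_c^\infty(\Omega)$, and the latter with $\zeta(\rho-\delta)_+$, where $\zeta\in C_c^\infty(\R^d)$ and $\delta\downarrow0$.

\begin{prop}\label{prop:limit}
Let $d\ge1$ and let $\br$ be a solution. Suppose that $t_k\to\infty$ and $\br(t_k,\cdot+x_k)\rightharpoonup\bar\br$ weakly in $L^1$. Then $\bar\br$ is a steady state. If $\bar\br$ is segregated, then it is admissible and the convergence is strong in $L^1$.
\end{prop}

The proof uses the div-curl lemma in space-time, as does the one-dimensional existence proof in \cite{Sk}. It applies here in every dimension because the fluxes tend to zero.

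\begin{proof}
\emph{Step 1: a sequence with vanishing dissipation.} Let $\br_n$ be the entropy solutions converging to $\br$, with $\br_n=\br$ in the first case of Definition \ref{def:sol}. By \eqref{eq:bounds}, a subsequence of $D_n\,dt$ converges vaguely to a finite measure on $[0,\infty)$. Hence, if $n(k)$ grows fast enough, the functions $\br^k(t,x)=\br_{n(k)}(t_k+t,x_k+x)$ satisfy
\[
\int_{-1}^1D^k\,dt\to0,\qquad \br^k(0)\rightharpoonup\bar\br\quad\text{weakly-$*$ in }L^\infty .
\]
Let $Q=(-1,1)\times\R^d$. As the densities are bounded, $J_i^k$ and $J_i^k\log\rho_i^k$ tend to zero in $L^2(Q)$. Thus $\br^k(t)\rightharpoonup\bar\br$ for each $|t|\le1$. No mass is lost, so this holds weakly in $L^1$, and $\nabla V_i^k\to\nabla\bar V_i$ pointwise and boundedly. By \eqref{eq:bounds} and the Aubin--Lions lemma, $\rho^k\to\bar\rho$ in $L^2_{loc}$ and $\bar\rho\in H^1_{loc}$.

\emph{Step 2: compactness of $\nabla P^k$.} Put $G^k=\sum_i\rho_i^k\nabla\bar V_i$. Summing the fluxes gives
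\begin{equation}\label{eq:G}
G^k-\nabla P^k\to0\quad\text{in }L^2_{loc}(Q).
\end{equation}
So the spatial curl of $G^k$ tends to zero in $H^{-1}_{loc}(Q)$. So does $\partial_tG^k$, as one sees from \eqref{eq:cont} after approximating $\nabla\bar V_i$ locally uniformly by smooth fields. Hence the space-time curl of $(0,G^k)$ is precompact in $H^{-1}_{loc}(Q)$.

By \eqref{eq:ent} and \eqref{eq:G},
\[
\Div_{t,x}(-\eta^k,G^k)=\mu^k+f^k+\Div r^k,
\]
where $\mu^k\ge0$, $f^k$ is bounded in $L^\infty$, and $r^k\to0$ in $L^2_{loc}$. The left side is bounded in $W^{-1,\infty}$, so the measures $\mu^k$ are locally bounded. By Murat's lemma the left side is precompact in $H^{-1}_{loc}(Q)$. The div-curl lemma (see \cite{Ev} for both), applied to $(-\eta^k,G^k)$ and $(0,G^k)$, shows that $|G^k|^2$ converges weakly to the squared length of the weak limit of $G^k$. Thus $G^k$ converges strongly, and $\nabla P^k\to\nabla\bar P$ in $L^2_{loc}(Q)$.

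We can now pass to the limit in
\[
\rho^kJ^k_i=\rho_i^k\big(\rho^k\nabla V_i^k-\nabla P^k\big)-\nu_{n(k)}\big(\nabla(\rho^k\rho_i^k)-\rho_i^k\nabla\rho^k\big),
\]
and find $\bar\rho_i\bar\rho\,\nabla(\bar V_i-\bar p)=0$. In particular $\bar p$ is Lipschitz, and $\bar\br$ is a steady state.

\emph{Step 3: strong convergence and admissibility.} Fix $0\le\zeta\in C_c^\infty(\R^d)$. We have
\[
\frac d{dt}\int\zeta(\rho^k)^2=2\sum_i\int J_i^k\cdot\nabla(\zeta\rho^k)\to0\quad\text{in }L^1(-1,1),
\]
so $\int\zeta\rho^k(0)^2\to\int\zeta\bar\rho^2$. By weak lower semicontinuity we could have chosen $n(k)$ so that also $\int\zeta\rho(t_k,\cdot+x_k)^2\le\int\zeta\rho^k(0)^2+1/k$. Therefore $\rho(t_k,\cdot+x_k)\to\bar\rho$ in $L^2_{loc}$, and hence in $L^1$.

Let $\bar\br$ be segregated. Nonnegative functions which tend weakly to zero do so strongly in $L^1$. So the $j$-th density converges strongly on $\{\bar\rho_j=0\}$. On $\{\bar\rho_j>0\}$ all the other densities and the sum converge strongly, hence so does the $j$-th. This applies both to $\br(t_k,\cdot+x_k)$ and to $\br^k$ on $Q$. Since $\Delta V^k_i\rightharpoonup\Delta\bar V_i$ weakly-$*$ in $L^\infty$, inequality \eqref{eq:ent} passes to the limit, and $\bar\br$ is admissible.
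\end{proof}

The next lemma gives the meaning of admissibility: at an interface, each species lies on the side towards which it is pulled more strongly.

\begin{lem}\label{lem:interface}
Near a point $x_0$, let $\phi\in C^1$ with $\Delta\phi\in L^\infty$ and $\nabla\phi(x_0)\neq0$. Let $q$ be Lipschitz and $\gamma$ bounded, with $\nabla q=\gamma\nabla\phi$ and $\Delta q\ge\gamma\Delta\phi$. Then, near $x_0$, $q=g(\phi)$ and $\gamma=g'(\phi)$ a.e.\ for a convex function $g$.
\end{lem}

\begin{proof}
We may assume that $x\mapsto(s,x')=(\phi(x),x_2,\dots,x_d)$ is a $C^1$ chart onto a box. In this chart $q$ does not depend on $x'$, so $q=g(\phi)$ with $g$ Lipschitz, and $\gamma=g'(\phi)$ a.e. Fix a nonzero cutoff $\xi(x')\ge0$, and let $f(s)\ge0$ be Lipschitz with compact support. Testing the inequality with $f(\phi)\xi$ gives
\[
0\ge\int g'(\phi)\Div\big(f(\phi)\xi\nabla\phi\big)\,dx=\int g'\,(f'A+fA_1)\,ds .
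\]
Here $A$ is positive and continuous, $A_1$ is bounded, and both depend only on $\phi$ and $\xi$. If $g'$ is replaced by $1$, the integrals vanish for all $f$. Hence $A'=A_1$, and $\int g'\,(fA)'\,ds\le0$ for all $f$. This means $g''\ge0$.
\end{proof}

\section{Symmetry and uniqueness of sorted states}\label{sec:sym}

In this section $d\ge2$. As in \cite{CDNP,BDFS} for two species, we pass to partial sums. With the convention that quantities with an index $N+1$ vanish, set
\begin{gather*}
w_k=\rho_1+\dots+\rho_k,\qquad \Phi_k=V_k-V_{k+1},\\
L_{kl}=K_{kl}-K_{k+1,l}-K_{k,l+1}+K_{k+1,l+1}.
\end{gather*}
Summation by parts gives
\begin{equation}\label{eq:partial}
\Phi_k=\sum_lL_{kl}*w_l,\qquad \mF[\br]=\frac\ep2\int w_N^2-\frac12\sum_{k,l}\int w_k\,L_{kl}*w_l .
\end{equation}
Throughout the section we assume the hierarchy condition
\begin{equation}\label{eq:H}
L_{kl}'(r)<0\quad\text{for all }r>0\text{ and all }k,l .
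\end{equation}
For two species with $K_{ii}=\sigma_iK_{12}$ and $K'_{12}<0$, it reads $0<\sigma_2<1$, $\sigma_1+\sigma_2>2$.

\subsection{A symmetry criterion}
Suppose that the $w_k$ are lower semicontinuous. For a unit vector $e$, $x'\in e^\perp$ and $h>0$, let $\mathcal I_k(h,x')$ be the set of components of $\{s\in\R:w_k(x'+se)>h\}$. For such an interval $I=(s_-,s_+)$, write $c_I$ for its midpoint and $[f]_I=f(x'+s_+e)-f(x'+s_-e)$. Define
\[
\mA_e=\sum_k\int_0^\infty\!\!\int_{e^\perp}\sum_{I\in\mathcal I_k(h,x')}\arctan(c_I)\,[\Phi_k]_I\,dx'\,dh .
\]
The following lemma is an infinitesimal form, for several functions, of the continuous Steiner symmetrization argument of \cite{CHVY}, see also \cite{Br}.

\begin{lem}\label{lem:sym}
Let $\br$ be a steady state with lower semicontinuous $w_k$, and let $\mA_e\ge0$ for every $e$. Then $\br$ is sorted, except that possibly $R_N=\infty$.
\end{lem}

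\begin{proof}
By \eqref{eq:partial} and the layer cake formula,
\begin{gather*}
[\Phi_k]_I=\sum_l\int_0^\infty\!\!\int_{e^\perp}\sum_{I'\in\mathcal I_l(h',y')}F\,dy'\,dh',\\
F=\int_I\int_{I'}\ell'(s-s')\,ds'\,ds,\qquad \ell(s)=L_{kl}(x'-y'+se).
\end{gather*}
The resulting integral for $\mA_e$ converges absolutely, since $\int w_k\,|\nabla L_{kl}|*w_l<\infty$. The term $F$ changes sign when the two intervals are exchanged. So $\mA_e$ is the integral over all pairs of intervals of $\frac12(\arctan c_I-\arctan c_{I'})F$.

Let $\delta=c_I-c_{I'}$ and $T=\one_{I-c_I}*\one_{I'-c_{I'}}$. The function $T$ is even, compactly supported and nonincreasing on $(0,\infty)$, while $\ell'<0$ there. Hence, for $x'\neq y'$ and $\delta>0$,
\[
F=\int_0^\infty\ell'(s)\big(T(s-\delta)-T(s+\delta)\big)\,ds<0 .
\]
Thus $\mA_e\ge0$ forces almost all intervals to have the same midpoint. In other words, all $w_k$ are symmetric and nonincreasing about one hyperplane orthogonal to $e$.

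The hyperplanes of the coordinate directions meet at a point, say $0$, and $\rho$ is even. A hyperplane of symmetry not containing $0$ would then make $\rho$ periodic in some direction, which is impossible. So all $w_k$ are radial and nonincreasing. Let $r>0$, and let $y^*$ be the reflection of $y$ in $e^\perp$. By \eqref{eq:H},
\begin{equation}\label{eq:Phi}
\Phi_k'(r)=\sum_l\int_{y\cdot e>0}\partial_eL_{kl}(y)\big(w_l(re-y)-w_l(re-y^*)\big)\,dy<0 .
\end{equation}
Hence the vectors $\nabla V_i$ are distinct away from $0$, and $\br$ is segregated. So $w_k\in\{0,\rho\}$ a.e., and monotonicity gives $w_k=\rho\one_{B_{R_k}}$.
\end{proof}

\subsection{Uniqueness}
Let $u_a$ be the uniform probability density on the centred ball of volume $1/a$. The next lemma is the convexity property behind the interpolation of \cite{DYY}. We give a short proof of the form we need.

\begin{lem}\label{lem:concave}
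For $L=L_{kl}$, the function $G(a,b)=\int u_a\,L*u_b$ is strictly concave on $(0,\infty)^2$.
\end{lem}

\begin{proof}
Let $r,s$ be the radii of the two balls, and $j_n(t)=\Gamma(d/2)(2/t)^{d/2-1}\mathsf J_{n+d/2-1}(t)$, where $\mathsf J$ is the Bessel function. With $t=r|\xi|$ we have $a\partial_a=-\frac td\partial_t$, and the Bessel recurrences give
\[
\hat u_a=\frac dt\,j_1(t),\qquad a\,\partial_a\hat u_a=j_2(t),\qquad a^2\partial_a^2\hat u_a=-\frac td\,j_1(t).
\]
Let first $L$ be any radial Schwartz function, and put $k_n=(2\pi)^{-d}\int\hat L(\xi)\,j_n(r|\xi|)j_n(s|\xi|)\,d\xi$. Then
\begin{equation}\label{eq:hess}
a^2G_{aa}=-\frac rs\,k_1,\qquad b^2G_{bb}=-\frac sr\,k_1,\qquad ab\,G_{ab}=k_2 .
\end{equation}
Let $\lambda(\tau)=L(\sqrt{r^2+s^2-2rs\tau})$. By the Funk--Hecke formula, $k_1$ and $k_2$ are the averages of $\lambda(\tau)\tau$ and $\lambda(\tau)(d\tau^2-1)/(d-1)$ over $(-1,1)$ with weight $(1-\tau^2)^{(d-3)/2}$. Integrating by parts, we get with one constant $c_d>0$
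\begin{equation}\label{eq:k12}
k_1=c_d\int_{-1}^1(1-\tau^2)^{\frac{d-1}2}\,d\lambda(\tau),\qquad k_2=c_d\int_{-1}^1\tau(1-\tau^2)^{\frac{d-1}2}\,d\lambda(\tau).
\end{equation}
By locally uniform approximation, \eqref{eq:hess} and \eqref{eq:k12} hold for all continuous radial nonincreasing $L$. For these $d\lambda\ge0$, so $|k_2|\le k_1$ and $G$ is concave. Its Hessian is negative definite unless $\lambda$ is constant.

For the given kernel write $L=\min(L,n)+(L-n)_+$. On any compact set of pairs $(a,b)$, the first summand gives a negative definite Hessian if $n$ is large. The second gives a concave function, by monotone approximation.
\end{proof}

\begin{prop}\label{prop:unique}
There is at most one sorted steady state with given masses and centre.
\end{prop}

\begin{proof}
Let $\br$ be sorted with centre $0$, and let $M_k=m_1+\dots+m_k$. Parametrize the level sets of $w_k$ by the mass $s=\int(w_k-h)_+$ above them, and put $a_k(s)=|\{w_k>h\}|^{-1}$. Then $a_k$ is nonincreasing and bounded away from zero, and
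\begin{equation}\label{eq:layers}
w_k=\int_0^{M_k}u_{a_k(s)}\,ds .
\end{equation}
Moreover,
\begin{equation}\label{eq:linear}
\int_0^{M_k}a_k=\int_0^{M_{k+1}}a_{k+1},\qquad a_k\ge a_{k+1}\ \text{ on }(0,M_k).
\end{equation}
Indeed, both integrals equal $\rho(0)$. The level sets of $w_k$ and $w_{k+1}$ agree above the height $\rho(R_k)$, and below it $a_k=|B_{R_k}|^{-1}\ge a_{k+1}$.

The key point is that the linear conditions \eqref{eq:linear} imply $w_k\le w_{k+1}$, for any positive nonincreasing functions $a_k$ in \eqref{eq:layers}. To see this, let $w_k(x)>0$. Then $x$ lies in the support of $u_{a_k(s)}$ for $s$ in an interval $(s_0,M_k)$, and hence in that of $u_{a_{k+1}(s)}$ for all $s>s_0$. By \eqref{eq:linear},
\[
w_{k+1}(x)\ge\int_{s_0}^{M_{k+1}}a_{k+1}\ge\int_{s_0}^{M_k}a_k=w_k(x).
\]

Given two sorted steady states $\br$ and $\tilde\br$, interpolate their functions $a_k$ linearly. By the above, this defines nonnegative densities $\br^t$, $0\le t\le1$, with masses $m_i$, uniformly bounded and supported in a fixed ball. In \eqref{eq:partial} we have
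\[
\int w_N^2=2\int_0^{M_N}s\,a_N(s)\,ds,\qquad \int w_k\,L_{kl}*w_l=\iint G\big(a_k(s),a_l(s')\big)\,ds\,ds' .
\]
By Lemma \ref{lem:concave}, $t\mapsto\mF[\br^t]$ is strictly convex unless $\br=\tilde\br$.

By \eqref{eq:Phi}, the function $p-V_i$ is constant on the $i$-th shell, decreasing in $r$ for $r<R_{i-1}$, and increasing for $r>R_i$. Thus $\int(p-V_i)(\rho_i^t-\rho_i)\ge0$. Expanding the quadratic functional $\mF$ gives
\[
\mF[\br^t]-\mF[\br]\ge-\frac12\sum_{i,j}\int(\rho_i^t-\rho_i)\,K_{ij}*(\rho_j^t-\rho_j).
\]
Since $\|u_a-u_b\|_1=2|a-b|/\max(a,b)$, we have $\|\br^t-\br\|_1\le Ct$. The convolutions therefore tend to zero locally uniformly, and the right side is $o(t)$. So the derivative of $\mF[\br^t]$ is nonnegative at $t=0$. In the same way it is nonpositive at $t=1$. This excludes strict convexity.
\end{proof}

\section{Sorting due to differential chemotaxis}\label{sec:chemo}

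In this section
\begin{equation}\label{eq:product}
K_{ij}=\chi_i\chi_jK,\qquad\chi_1>\dots>\chi_N>0,\qquad K'<0\text{ on }(0,\infty),\qquad \Delta K\le0 .
\end{equation}
Then $V_i=\chi_iU$, where $U=K*\sum_j\chi_j\rho_j$ is the chemical signal. Condition \eqref{eq:H} holds, since $L_{kl}=(\chi_k-\chi_{k+1})(\chi_l-\chi_{l+1})K$.

\begin{teo}[Sorting from arbitrary initial data]\label{teo:chemo}
Let $d\ge2$ and $\ep>0$. Assume \eqref{eq:product}, and $K(x)\to-\infty$ as $|x|\to\infty$. For any positive masses $m_1,\dots,m_N$ there is exactly one sorted steady state $\br^*$ with centre $0$. Every solution with these masses satisfies
\[
\lim_{t\to\infty}\ \inf_{z\in\R^d}\|\br(t,\cdot+z)-\br^*\|_{L^q}=0\qquad\text{for all }1\le q<\infty .
\]
\end{teo}

Examples are $K=-\log|x|$ and $K=-|x|^\alpha$ with $0<\alpha\le1$. The main step is the following rigidity result, which assumes no regularity of the interfaces and no connectedness of the support. Symmetrizing level sets on whose boundaries the potential is constant is an idea used for stationary flows in \cite{GPSY}.

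\begin{prop}\label{prop:rigid}
Let $d\ge2$ and assume \eqref{eq:product}. Then every steady state is segregated, and every admissible steady state is sorted.
\end{prop}

\begin{proof}
\emph{Step 1: segregation.} The measure $-\Delta K\ge0$ gives mass $-|\partial B_r|K'(r)>0$ to each ball $B_r$. Hence $-\Delta U\ge\chi_N(-\Delta K)*\rho>0$ a.e.\ in $\Omega$. As $U\in W^{2,2}_{loc}$, we have $\Delta U=0$ a.e.\ on $\{\nabla U=0\}$. So $\nabla U\ne0$ a.e.\ in $\Omega$. Since $\nabla p=\chi_i\nabla U$ a.e.\ on $\{\rho_i>0\}$, the state is segregated, and
\[
\nabla p=\chi\nabla U\ \text{ in }\Omega,\qquad \chi=\sum_i\theta_i\chi_i\in\{\chi_1,\dots,\chi_N\}\ \text{ a.e.}
\]
From now on let the state be admissible, that is, $\Delta p\ge\chi\Delta U$. By Lemma \ref{lem:interface}, each point of $\Omega$ with $\nabla U\neq0$ lies in a coordinate box in which
\begin{equation}\label{eq:g}
p=g(U),\qquad g\text{ convex and piecewise linear with slopes in }\{\chi_1,\dots,\chi_N\}.
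\end{equation}

\emph{Step 2: $\{p<t\}$ is connected for each $t>0$.} Being Lipschitz and integrable, $p$ tends to zero at infinity. As $d\ge2$, the set $\{p<t\}$ has exactly one unbounded component. Suppose that $O$ is a bounded one. Testing $-\Delta U\ge0$ with the Lipschitz function $(t-p)\one_O$ gives
\[
0\le-\int_O\nabla U\cdot\nabla p=-\int_{O\cap\Omega}\chi|\nabla U|^2 .
\]
So $p$ is constant in $O$, which contradicts $p=t$ on $\partial O$.

\emph{Step 3: $U$ is constant on the boundary of each component $E$ of $\{p>t\}$.} For smooth $f$ the field $f(p)\nabla U$ is curl-free, because $\nabla p$ and $\nabla U$ are parallel a.e. If $f$ vanishes on $(-\infty,t')$ for some $t'>t$, then by Step 2 this field has a potential which vanishes on $\{p<t'\}$. Letting $f$ increase to $\one_{(t,\infty)}$, we obtain a Lipschitz function $Z$ with
\[
\nabla Z=\one_{\{p>t\}}\nabla U,\qquad Z=0\ \text{ on }\{p\le t\}.
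\]
The function $U-Z$ is constant on $E$, and $Z=0$ on $\partial E$. This proves the claim.

\emph{Step 4: the species are ordered along each chain of components.} Fix $x\in\Omega$. For $0<t<p(x)$ let $E_t(x)$ be the component of $\{p>t\}$ containing $x$, and let $U_x(t)$ be the value of $U$ on its boundary. We claim that $t\mapsto U_x(t)$ is concave.

Fix $t$. The function $U$ is superharmonic and nonconstant in the bounded set $E_t(x)$, so $U>U_x(t)$ there. Choose a ball in $E_t(x)$ which touches the boundary at a point $x_0$. By Hopf's lemma $\nabla U(x_0)\ne0$, so \eqref{eq:g} holds in a box $W$ around $x_0$. For $t'$ near $t$, the connected set $W\cap\{p>t'\}$ lies in $E_{t'}(x)$. Indeed, a fixed point of $W\cap E_t(x)$ can be joined to $x$ by a path on which $\min p>t$. Hence $W\cap\{p=t'\}\subset\partial E_{t'}(x)$, and $U_x=g^{-1}$ near $t$. So $U_x$ is locally concave, and therefore concave.

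Give the component $E=E_t(x)$ the label $\chi_E=1/U_x'(t-)\in\{\chi_1,\dots,\chi_N\}$. As the derivative is taken from the left, the label does not depend on the choice of $x\in E$. By concavity, $\chi_{E_t(x)}$ is nondecreasing in $t$. For a.e.\ $x\in\Omega$ it equals $\chi(x)$ when $t$ is close to $p(x)$, by \eqref{eq:g} in a box around $x$. Consequently
\[
w_k=\rho\one_{A_k}\ \text{ a.e.},\qquad A_k=\bigcup\{E:\chi_E\ge\chi_k\}.
\]
The sets $A_k$ are open, so these representatives of the $w_k$ are lower semicontinuous.

\emph{Step 5: symmetry.} For $h>0$, the set $\{w_k>h\}$ is the union of the components $E$ with level $t\ge\ep h$ and label at least $\chi_k$. Any two of these are nested or disjoint. So each component $O$ of $\{w_k>h\}$ is the union of the sets $E_t(x)$ for one point $x$ and for $t$ in an interval with lower end $t_*\ge\ep h$. Every point of $\partial O$ is a limit of points of $\partial E_t(x)$ as $t\to t_*$ in this interval. Hence $U=U_x(t_*)$ on $\partial O$.

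Since $\Phi_k$ is a multiple of $U$, every increment $[\Phi_k]_I$ vanishes. So $\mA_e=0$ for all $e$, and Lemma \ref{lem:sym} applies. Finally, $\Delta U\le0$ gives $U'(r)\le-cr^{1-d}$ for $r\ge1$. If $R_N=\infty$, then $p(r)\ge c\chi_N\int_r^\infty s^{1-d}\,ds$, which contradicts $p\in L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:chemo}]
Let $\br$ be a solution and $K_-=\max(-K,0)$. By Proposition \ref{prop:bounds}, $\int\rho\,K_-*\rho\le C$ for all times. So there are points $z(t)$ with $(K_-*\rho)(t,z(t))\le C/m$. As $K_-\to\infty$ at infinity, the bounded functions $\br(t,\cdot+z(t))$ are tight, and hence weakly precompact in $L^1$.

By Proposition \ref{prop:limit}, any weak limit point as $t\to\infty$ is a steady state with masses $m_i$. It is segregated by Proposition \ref{prop:rigid}. So it is admissible and a strong limit by Proposition \ref{prop:limit}, and sorted by Proposition \ref{prop:rigid}. Since solutions exist, this also proves the existence of $\br^*$. By Proposition \ref{prop:unique}, all limit points are translates of $\br^*$. This gives the convergence for $q=1$, and interpolation gives it for all $q$.
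\end{proof}

\begin{oss}[The entropy condition and $d\ge2$ are needed]\label{rem:sharp}
Take $\ep=1$ and $-\Delta K=\delta$, the Dirac mass. For $d=2$, solve the radial equations $p'=\chi U'$, $-\Delta U=\chi p$ from $p(0)=1$ until $p$ vanishes, with any step function $\chi(r)$ taking values in $\{\chi_i\}$. This gives steady states with shells in any order. They satisfy \eqref{eq:cont} and \eqref{eq:en}, so \eqref{eq:ent} cannot be dropped.

For $d=1$ and $N=2$, put species $1$ on $(-a,b)$, where $0<a,b<\pi/(2\chi_1)$, with $p=\cos\chi_1x$ and $U'=-\sin\chi_1x$. Continue on both sides with species $2$, solving $p'=\chi_2U'$, $U''=-\chi_2p$ until $p$ vanishes. Since $p^2+U'^2=1$, the end values of $U'$ are opposite, so $U$ is indeed the potential. This steady state is admissible, because $\chi$ jumps up where $U'>0$ and down where $U'<0$. Its masses are $S/\chi_1$ and $(2-S)/\chi_2$, with $S=\sin\chi_1a+\sin\chi_1b$. Hence there is a continuum of asymmetric stationary entropy solutions with the same masses. On the line, the outer species cannot pass around the inner one. Compare \cite[Figure 2]{BDFS}.
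\end{oss}

\begin{oss}
Proposition \ref{prop:rigid} also covers the Newtonian kernel for $d\ge3$. There only tightness is missing for convergence. In the plane, let $K_{12}$ be the Newtonian kernel and $K_{ii}=\sigma_iK_{12}$ with $\sigma_1>1>\sigma_2>0$. Then $\Delta(V_1-V_2)<0$ in $\Omega$, so steady states are segregated, as in \cite[Proposition 2.2]{BDFS}. The proof above thus gives $\int\rho_1\rho_2\,dx\to0$ for every solution. We do not know whether the limits are concentric when $\sigma_1\sigma_2\ne1$.
\end{oss}

\section{Sorting for small diffusion}\label{sec:small}

We turn to the small diffusion regime of \cite[Section 5]{BDFS}. Assume that
\begin{equation}\label{eq:smooth}
\begin{gathered}
K_{ij}\in C^2(\R^d)\text{ with bounded first and second derivatives},\\
K_{ij}'<0\text{ on }(0,\infty),\qquad \kappa_{ij}:=-K_{ij}''(0)>0 .
\end{gathered}
\end{equation}
Then $\nabla K_{ij}(x)=-k_{ij}(|x|)\,x$ with $k_{ij}$ positive, continuous and bounded. The kernels may be integrable, so the energy no longer gives tightness. We put $C_i=\sum_j\kappa_{ij}m_j$.

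\begin{teo}[Sorting for small diffusion]\label{teo:small}
Let $d\ge2$. Assume \eqref{eq:smooth} and one of the following:
\begin{itemize}
\item[(a)] $N=2$ and $\kappa_{22}<\kappa_{12}<\frac12(\kappa_{11}+\kappa_{22})$;
\item[(b)] $K_{ij}=\chi_i\chi_jK$ with $\chi_1>\dots>\chi_N>0$.
\end{itemize}
Fix the masses and $R\ge1$. There is $\ep_0>0$ such that the following holds for $0<\ep<\ep_0$. If $0\le\rho^0\le R\one_{B_R}$ and $\int x\rho^0\,dx=0$, then every solution is supported in $B_{R+1}$ for all times, and
\[
\br(t)\to\br^*\quad\text{in }L^q\text{ as }t\to\infty,\qquad 1\le q<\infty .
\]
Here $\br^*$ is the unique sorted steady state with these masses, centre $0$ and support in $\overline B_{R+1}$.
\end{teo}

Constants below depend only on $d$, $R$, the masses and the kernels.

\subsection{Confinement}

\begin{lem}\label{lem:confine}
For small $\ep$ and data as in Theorem \ref{teo:small}, every solution stays supported in $B_{R+1}$ and has centre of mass $0$.
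\end{lem}

\begin{proof}
The centre of mass is conserved by \eqref{eq:p}, since $\sum_i\int\rho_i\nabla V_i=0$. With $e=x/|x|$ we have
\begin{equation}\label{eq:radial}
\partial_rV_i(x)=-\sum_j\int k_{ij}(|x-y|)\,(|x|-y\cdot e)\,\rho_j(y)\,dy .
\end{equation}
Suppose that $\int(|y|-R)_+\rho\le2\delta m$, and let $R\le|x|\le R+1$. The points with $y\cdot e>|x|$ contribute at most $C\delta$ to \eqref{eq:radial}. The others contribute at most
\[
-c'\int_{B_{2R}}(|x|-y\cdot e)\rho\,dy\le-c'(mR-C\delta).
\]
So we can fix $\delta\in(0,\frac12)$ and $c>0$ such that
\begin{equation}\label{eq:inward}
\int(|y|-R)_+\rho\,dy\le2\delta m\quad\Longrightarrow\quad v\cdot e\le-c\ \text{ for }R\le|x|\le R+1 .
\end{equation}

Let $[0,T_0]$ be the largest interval on which the support stays in $\overline B_{R+\delta}$, and suppose that $T_0<\infty$. By weak continuity and the second moment bound, the hypothesis of \eqref{eq:inward} holds up to some $T_1\in(T_0,T_0+1]$. We claim that, for small $h$ and $R\le s\le R+\delta$,
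\begin{equation}\label{eq:step}
p\le h\text{ for }|x|>s\quad\Longrightarrow\quad p\le h/2\text{ for }|x|>s+Ch\log(1/h),
\end{equation}
both inequalities being meant on the time interval $(0,T_1)$.

Let $\alpha=c/(2h)$. Let $\zeta=e^{\alpha(|x|-s)}-1$ for $s\le|x|\le R+1$, extended continuously by constants, and let $Y(t)=\int p\zeta\,dx$. Integrating by parts in \eqref{eq:p} and dropping the negative boundary term at $|x|=R+1$, we get for small $h$
\begin{align*}
Y'&\le\frac{\alpha h^2}2|\partial B_s|+\int_{s<|x|<R+1}\alpha p\,(\zeta+1)\Big(\frac h2(\alpha+d-1)-c\Big)dx\\
&\le Ch-\frac{c\alpha}2\int_{B_{R+1}}p\zeta\,dx .
\end{align*}
Up to time $T_0$ the last integral equals $Y$. As $Y(0)=0$ and $T_1\le T_0+1$, it follows that $Y\le Ch$ on $[0,T_1]$, with $C$ independent of $T_0$. For $\ell=(d+1)\alpha^{-1}\log(1/h)$ this gives $\int_{|x|>s+\ell}p\le Ch^{d+2}$. The drift $v$ is bounded independently of $\ep$. So Lemma \ref{lem:DG} applies to the balls outside $B_{s+\ell}$, and proves \eqref{eq:step}.

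By \eqref{eq:sup}, $p\le h_0=C\ep^{1/(d+1)}$ everywhere. Start from $s=R$ and apply \eqref{eq:step} with $h=2^{-n}h_0$, $n\ge0$. The total increase of $s$ is at most $Ch_0\log(1/h_0)$, which is less than $\delta$ for small $\ep$. So $p$ vanishes outside $B_{R+\delta}$ up to time $T_1$. This contradicts the choice of $T_0$.
\end{proof}

\begin{lem}\label{lem:size}
Every steady state with masses $m_i$, centre of mass $0$ and support in $\overline B_{R+1}$ is supported in the centred ball of radius $C\ep^{1/(d+2)}$.
\end{lem}

\begin{proof}
Let $h=\max p$. Testing $\nabla P=\sum_i\rho_i\nabla V_i$ with $x$ gives
\[
\frac{dmh}2\ge d\int P=\frac12\sum_{i,j}\iint k_{ij}(|x-y|)\,|x-y|^2\rho_i(x)\rho_j(y)\ge c\int|y|^2\rho .
\]
So $\int|y|\rho\le C\sqrt h$. In $B_{R+1}$ we thus have $|\nabla V_i|\le C(|x|+\sqrt h)$ and, by \eqref{eq:radial}, $\partial_rV_i\le-c|x|+C\sqrt h$. Hence $\partial_rp\le-\sqrt h$ a.e.\ in $\Omega\setminus B_{C\sqrt h}$, and $\Omega\subset B_{(C+1)\sqrt h}$. It follows that $|\nabla p|\le C\sqrt h$. Therefore $\ep m=\int p\ge ch^{1+d/2}$, which gives the claim.
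\end{proof}

Under (a) or (b) we have $L_{kl}''(0)<0$, and under (b) also $\Delta K(0)<0$. Fix a small $r_0>0$ and continue all kernels affinely in $r$ beyond $r_0$. The modified kernels satisfy (A1)--(A3) and \eqref{eq:H}, and in case (b) also \eqref{eq:product}. For densities whose support has diameter less than $r_0$, the modification affects neither stationarity nor admissibility. So, for small $\ep$, the results of Section \ref{sec:sym} apply to the steady states of Lemma \ref{lem:size}, and in case (b) so does Proposition \ref{prop:rigid}.

\subsection{Admissible steady states for two species}
Let $N=2$ and $\phi=V_1-V_2$. For an admissible steady state, Lemma \ref{lem:interface} applies to $q=p-V_2$ and $\gamma=\theta_1$. Moreover $\theta_1\in\{0,1\}$ a.e.\ on $\{\nabla\phi\ne0\}$. Hence, near each point of $\Omega$ with $\nabla\phi\ne0$,
\begin{equation}\label{eq:local}
p-V_2=g(\phi),\qquad\theta_1=g'(\phi),\qquad g\text{ convex with slopes in }\{0,1\}.
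\end{equation}
We begin with the quadratic kernels which arise as $\ep\to0$. They violate (A2), but the definitions make sense for compactly supported states.

\begin{lem}\label{lem:quadratic}
Let $d\ge2$, $\ep=1$ and $K_{ij}=-\kappa_{ij}|x|^2/2$, with $\kappa_{11}>\kappa_{12}>\kappa_{22}>0$. Then every compactly supported admissible steady state is sorted.
\end{lem}

\begin{proof}
Let $z_j$ be the centre of mass of $\rho_j$. Up to constants,
\begin{equation}\label{eq:quadV}
V_i=-\frac12\sum_j\kappa_{ij}m_j|x-z_j|^2,\qquad\phi=-\frac12\sum_j(\kappa_{1j}-\kappa_{2j})m_j|x-z_j|^2 .
\end{equation}
Place the origin at the maximum of $\phi$. Then $V_i=-\frac12C_i|x|^2+\beta\,x\cdot n+\mathrm{const}$, where $C_1>C_2$, and $\beta\ge0$ and the unit vector $n$ do not depend on $i$.

By \eqref{eq:local}, $p-\beta\,x\cdot n$ is locally constant on $\Omega\cap\partial B_r$. On each component of this set $p$ attains its maximum. If $\beta>0$, it can do so only at the pole $rn$. If $\beta=0$, the component is closed and so is the whole sphere. Hence $\Omega\cap\partial B_r$ is connected, $\theta_1$ is a function of $r$ on $\Omega$, and
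\begin{equation}\label{eq:cap}
p(x)=\big(\psi(r)-\beta(r-x\cdot n)\big)_+,\qquad r=|x|,\quad\psi(r):=p(rn).
\end{equation}

Let $(a,b)$ be a component of $\{r>0:\psi>0\}$. On it $\theta_1$ is nonincreasing by \eqref{eq:local}, and $\psi'=\beta-C_ir$ where species $i$ is present. As $\psi(b)=0$, we have $b>\beta/C_1$. If species $1$ occurs in $(a,b)$, then it occupies an initial interval $(a,b')$, and either $a=0$ or $a<\beta/C_1$. So it occurs in only one component. By \eqref{eq:cap}, $p=(V_1-c_1)_+$ for $a<r<b'$, with a constant $c_1$. If $a>0$, then $V_1\le c_1$ in $B_a$. Thus, for some constant $c$,
\[
\rho_1=(V_1-c_1)_+\one_{\{\phi>c\}} .
\]

Suppose that $z_1\ne z_2$, and consider the hyperplane through $z_1$ orthogonal to $z_2-z_1$. By \eqref{eq:quadV}, reflecting a point across it to the side of $z_2$ strictly increases both $V_1$ and $\phi$. Hence $\int\rho_1\,(x-z_1)\cdot(z_2-z_1)\,dx>0$, which contradicts the definition of $z_1$. So $z_1=z_2=0$ and $\beta=0$. Then $p=\psi(r)$ is nonincreasing, and species $1$ lies inside species $2$.
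\end{proof}

\begin{prop}\label{prop:two}
In case (a) and for small $\ep$, every admissible steady state as in Lemma \ref{lem:size} is sorted.
\end{prop}

\begin{proof}
Consider any sequence of such states with $\ep\to0$. It suffices to show that the members of some subsequence are sorted. With $\lambda=\ep^{1/(d+2)}$, replace $\br$ by $\lambda^d\br(\lambda x)$ and $K_{ij}$ by $\lambda^{-2}(K_{ij}(\lambda x)-K_{ij}(0))$. We obtain admissible steady states with $\ep=1$, supported inside a fixed centred ball $B$, for kernels which tend to $-\kappa_{ij}|x|^2/2$ in $C^2_{loc}$. We omit the index of the sequence and mark limits by a bar.

\emph{Step 1: the limit is sorted.} Along a subsequence, $p\to\bar p$ uniformly, $\br\rightharpoonup\bar\br$ weakly-$*$ in $L^\infty$, and $V_i\to\bar V_i$ in $C^2(\overline B)$. On compact subsets of $\{\bar p>0\}$ we have $\Delta p\ge-C$, so the measures $\Delta p$ are locally bounded there. Testing them with $p-\bar p$ times a cutoff shows that $\nabla p\to\nabla\bar p$ in $L^2_{loc}(\{\bar p>0\})$. Hence $\bar\br$ is an admissible steady state for the quadratic kernels. By Lemma \ref{lem:quadratic} it is sorted, with centre $0$ and radii $R_1<R_2$.

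\emph{Step 2: a global formula for $p$.} Far along the sequence, $V_1$, $V_2$ and $\phi$ are uniformly concave in $B$, and have negative radial derivatives in $B\setminus B_{R_1/2}$. Let $\tau$ be the value of $\bar\phi$ at the radius $(R_1+R_2)/2$. The convex sets $\Sigma=B\cap\{\phi>\tau\}$ converge to the ball of this radius, so eventually $\Sigma\subset\Omega$. The level surfaces of $\phi$ in $\Sigma$ are connected, since $d\ge2$. Hence \eqref{eq:local} holds on all of $\Sigma$ with a single function $g$. Both slopes occur, because $\br\rightharpoonup\bar\br$. So $g(\phi)=(\phi-c)_+-c_2$ with constants $c>\tau$ and $c_2$.

Now follow a ray from the origin beyond $\Sigma$. Along it $\phi$ decreases, so by \eqref{eq:local} we have $p=V_2-c_2$ until $p$ vanishes. After that $p$ remains zero, being nonincreasing along the ray, and $V_2<c_2$. Therefore, in all of $B$,
\[
w_2=p=(V_2-c_2+q)_+,\qquad w_1=p\,\one_{\{\phi>c\}},\qquad\text{where }q=(\phi-c)_+ .
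\]

\emph{Step 3: symmetry.} We check that $\mA_e\ge0$. Here $\Phi_1=\phi$ and $\Phi_2=V_2$. Fix $h>0$ and a line in direction $e$. The set
\[
\{w_1>h\}=B\cap\{V_1>c_2+c+h\}\cap\{\phi>c\}
\]
is convex, so it meets the line in at most one interval $I$, and $[\phi]_I=[q]_I$. For each interval $I'$ of $\{w_2>h\}$ we have $[p]_{I'}=0$, and so $[V_2]_{I'}=-[q]_{I'}$.

If $q>0$ at an endpoint of $I'$, then $I\subset I'$ and $I$ shares this endpoint. So only the interval $I'$ containing $I$ can contribute. Conversely, if $q>0$ at an endpoint of $I$, then $p=h$ there and this $I'$ shares the endpoint. Writing $q_-$ and $q_+$ for the values of $q$ at the left and right end of $I$, the line contributes
\[
(\arctan c_I-\arctan c_{I'})(q_+-q_-).
\]
If $q_+>0$, the right ends agree and $c_I\ge c_{I'}$. If $q_->0$, the left ends agree and $c_I\le c_{I'}$. So the contribution is nonnegative, and Lemma \ref{lem:sym} shows that the state is sorted.
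\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:small}]
By Lemma \ref{lem:confine}, the trajectory is weakly precompact in $L^1$. By Proposition \ref{prop:limit}, each limit point is a steady state to which Lemma \ref{lem:size} applies. It is segregated. In case (b) this follows from Proposition \ref{prop:rigid}. In case (a) it holds because $D^2\phi$ is close to $-(C_1-C_2)\mathrm{Id}$ on a ball containing the support, so that $\phi$ has at most one critical point there.

By Proposition \ref{prop:limit} again, the limit point is admissible and is a strong limit. It is sorted by Proposition \ref{prop:two} or Proposition \ref{prop:rigid}, and its centre is its centre of mass $0$. By Lemma \ref{lem:size} and Proposition \ref{prop:unique} there is only one such state. Hence the whole trajectory converges in $L^1$, and by interpolation in $L^q$.
\end{proof}

\subsection{Instability of the reversed state}
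For $d=1$ and small $\ep$, \cite[Theorem 5.1]{BDFS} provides steady states with either species in the centre, with support of size $O(\ep^{1/3})$. In \cite[Remark 5.2]{BDFS} it is conjectured that the one with species $2$ in the centre is unstable when $C_1>C_2$. We confirm this for the solutions of Definition \ref{def:sol}. The local mechanism is the one found for external potentials in \cite{CJSY,EP}.

\begin{prop}\label{prop:unstable}
Let $d\ge1$ and $N=2$, and assume \eqref{eq:smooth} and $C_1>C_2$. Let $\bar\br$ be a steady state which is sorted after exchanging the two species. If its support is small enough, then every solution satisfies
\[
\liminf_{t\to\infty}\ \inf_{z\in\R^d}\|\br(t,\cdot+z)-\bar\br\|_{L^1}>0 .
\]
In particular, even the solutions starting at $\bar\br$ move away from it and from its translates.
\end{prop}

\begin{proof}
Otherwise $\bar\br$ is admissible by Proposition \ref{prop:limit}. If the support is small, then $\phi$ is uniformly concave on it. As $\phi$ is radial, $\phi'(r)<0$ at the interface. By \eqref{eq:local}, $\theta_1$ is nonincreasing in $r$ there. But it jumps from $0$ to $1$.
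\end{proof}

\end{document}
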